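# A Lognormal Limit Theorem for the Output Probabilities of Shallow Random Quantum Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the output probabilities of a one-dimensional brickwork circuit of depth $t$ on $n$ qudits, with independent Haar gates. For deep circuits they follow the exponential, or Porter–Thomas, law. We consider the critical regime where $n$ is proportional to the inverse of the mean half-chain purity, so that $t$ is of order $\log n$. Christopoulos, Chan and De Luca conjectured that the limit is then an exponential variable times an independent factor, which is lognormal for an open chain and is a limiting normalized matrix trace for a ring. We prove this conjecture for both boundary conditions and every local dimension, and we identify the scaling parameter exactly. The convergence holds in total variation for one output probability, and in probability for the histogram of one circuit.

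*Mathematics Subject Classification:* Primary: 60F05, 81P68; Secondary: 60B20, 60G42.

## 1 Introduction

### 1.1 Brickwork circuits and their output probabilities

Fix $q\ge2$ and place a copy of $\mathbb C^q$ on each of the sites $1,\dots,n$, with $n$ even. The edge $e$ joins the sites $e$ and $e+1$. The *open chain* has the edges $1,\dots,n-1$. The *ring* also has the edge $n$, which joins $n$ to $1$. Layer $s$ of the circuit applies an independent Haar unitary gate to every edge $e\equiv s \pmod 2$. Let $\psi$ be the state obtained from $|0\cdots0\rangle$ after $t$ layers. For $z\in\{0,\dots,q-1\}^n$, set
$$w(z):=q^n|\langle z|\psi\rangle|^2,\qquad \eta_\psi:=q^{-n}\sum_z\delta_{w(z)} .$$

For a uniformly distributed state, $w(z)$ is asymptotically a standard exponential variable $\mathcal E$. This Porter–Thomas law underlies the benchmarking of random circuit sampling [3]. For brickwork circuits, the second moment of $w(z)$ approaches its Haar value at logarithmic depth [1, 7], and the state is then an approximate 2-design [8]. Less is known about the law itself. Convergence to $\mathcal E$ in total variation was proved at polynomial depth by Sen and Hunter-Jones [21], and at linear depth by Hung [10], who asks about sublinear depths.

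Christopoulos, Chan and De Luca [6] predicted a universal family of limit laws at the critical logarithmic depth. They replace the spatial transfer matrices by Ginibre matrices and compute the moments. These moments have also been obtained in solvable substitutes, namely a random phase model with $q=\infty$ [6] and random matrix product states [14, 19]. The prediction has been tested numerically [6, 19] and, in a noisy form, on a quantum processor [20]. To our knowledge it has not been proved for brickwork circuits at any fixed $q$. One obstacle is that the replica expansions of the higher moments have signed weights.

Our purpose is to prove it, using an idea of Bérard, Del Moral and Doucet [2]. They consider a particle estimate of a normalizing constant, which is a product of $n$ factors of the form $1+O(N^{-1/2})$, with $n$ proportional to $N$. In a second order expansion of the logarithm, the linear terms obey a martingale central limit theorem and the quadratic terms give a deterministic bias. If the sites are measured from left to right, as in [17], then $w(z)$ becomes a product of the same kind, with the inverse purity in the role of $N$. The higher moment bounds used in [2] are not available here, and most of our work goes into replacing them.

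### 1.2 Statement of the main result

Set
$$\rho:=\frac{2q}{q^2+1},\qquad \kappa_t:=\frac{q^2-1}{4q}\,\rho^{\,t}.$$
Let $B$ be a $k\times k$ Hermitian Brownian motion, normalized by $\mathbb E(\operatorname{Tr}OB_s)^2=s\operatorname{Tr}O^2$ for Hermitian $O$. Define
$$dX_s=X_s\big(\tfrac12\,dB_s-\tfrac k8\,ds\big),\qquad X_0=I,\qquad \Gamma^{(k)}_s:=X_sX_s^*. \tag{1.1}$$
By Itô's formula, $d\Gamma^{(k)}=X\,dB\,X^*$. Each diagonal entry of $\Gamma^{(k)}_x$ therefore has the lognormal law of $\exp\mathcal N(-x/2,x)$.

**Theorem 1.1.** *Assume that $n,t\to\infty$ in such a way that*
$$n\kappa_t\longrightarrow x\in(0,\infty). \tag{1.2}$$
*For the open chain, let $\Lambda_x$ have the law of $\exp\mathcal N(-x/2,x)$. For the ring, let $\Lambda_x$ be the limit in law of $k^{-1}\operatorname{Tr}\Gamma^{(k)}_x$ as $k\to\infty$; this limit exists. Take $\mathcal E$ independent of $\Lambda_x$. Then:*

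1. *the law of $w(z)$, which does not depend on $z$, converges in total variation to the law of $\mathcal E\Lambda_x$;*
2. *the random measure $\eta_\psi$ converges weakly, in probability, to the same law.*

**Remark 1.2.** The matrix $\log\Gamma_x^{(k)}$ has the same eigenvalue distribution as $B_x-x\operatorname{diag}(\frac12,\frac32,\dots,k-\frac12)$; see [12]. Our limits are thus those of [6], and the "Thouless length" of that paper is $1/\kappa_t$. This identity is not used in the proof. For qubits, $n\kappa_t=\frac38n(4/5)^t$.

**Remark 1.3.** Second moments alone cannot give the theorem. Clifford circuits have the same second moments, but their output probabilities take discrete values (see [15]).

**Remark 1.4.** We do not prove convergence of the moments of order two or more. We also do not address the predictions of [6] for Floquet circuits or for higher-dimensional lattices.

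### 1.3 Some illustrations

#### 1.3.1 The anticoncentration threshold

The theorem describes a window of bounded width around the depth $\log n/\log(1/\rho)$. The proof also gives the behavior on either side of it.

**Corollary 1.5.** *Consider the open chain with $n,t\to\infty$. Then $w(z)\to0$ in probability if and only if $n\rho^t\to\infty$. The law of $w(z)$ converges in total variation to that of $\mathcal E$ if and only if $n\rho^t\to0$.*

#### 1.3.2 Entropy of the output distribution

The Shannon entropy of $z\mapsto|\langle z|\psi\rangle|^2$ equals $n\log q-\int y\log y\;\eta_\psi(dy)$. Under (1.2), $\mathbb E\,w(z)^2$ is bounded, by Lemma 2.1 and (2.3) below. Part 2 of the theorem therefore applies to $y\log y$. For the open chain, the entropy of a single circuit is
$$n\log q-(1-\gamma_{\rm Euler})-x/2+o_{\mathbb P}(1).$$

### 1.4 Notations and conventions

For a set $A$ of sites, $S_A$ exchanges the two copies of the sites in $A$. If $O$ acts on a set $Y$ of sites, $O_\tau$ is its partial trace over $Y\setminus\tau$, and $\langle O\rangle:=\langle\psi|O|\psi\rangle$. The norm $\|\cdot\|$ is the Euclidean or Hilbert–Schmidt norm, and $\|\cdot\|_2$ is the $L^2$ norm of a random variable.

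For a vector $\varphi$, not necessarily normalized, we write $\varphi_A:=(|\varphi\rangle\langle\varphi|)_A$ and $\pi_A(\varphi):=\|\varphi_A\|^2$. This *purity* is unchanged when $A$ is replaced by its complement among the sites carrying $\varphi$. To *measure* $Y$ along a unit vector $\chi$ is to replace $\varphi$ by $q^{|Y|/2}\langle\chi|\varphi$, a vector on the remaining sites. A uniform unit vector $u\in\mathbb C^d$ satisfies
$$\mathbb E\big(d\,|u\rangle\langle u|\big)^{\otimes2}=\tfrac d{d+1}(I+S). \tag{1.3}$$

We set $\zeta:=\rho^{t-1}$ and assume (1.2), except in the proof of Corollary 1.5. Thus $t\asymp\log n$, $\kappa_t\asymp\zeta$, and $n\zeta$ is bounded. Since $q\rho>1$, the ratio $q^{-t}/\zeta$ is exponentially small. The letter $c$ stands for constants depending only on $q$ and $x$, and $t$ is always large enough.

### 1.5 Organization of the paper

Section 2 collects second moment estimates. Section 3 studies the purity across a measured interval, which governs the variance of our martingale increments, and shows that its mean is carried by small values. Section 4 deduces a Lindeberg condition, carries out the second order expansion, and obtains the exponential factor by Stein's method.

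## 2 Second moment estimates

### 2.1 Domain walls

An edge is a *wall* of a set of sites $\tau$ if exactly one of its endpoints belongs to $\tau$. The expansion below and its evolution rule are classical [16, 7].

**Lemma 2.1.** *Let $\psi$ be produced by the circuit on the chain or the ring, possibly with some gates deleted from the last $R$ layers. Then*
$$\mathbb E(|\psi\rangle\langle\psi|)^{\otimes2}=q^{-2n}\sum_\tau\nu(\tau)S_\tau,\qquad \nu(\tau)=\nu(\tau^c)\ge0. \tag{2.1}$$
*If $n\zeta$ is bounded, then for every interval $J$ of edges, with $c$ depending also on $R$,*
$$\nu(\text{all }\tau)\le c,\qquad \nu(\text{a wall in }J)\le c|J|\zeta,\qquad \nu(\text{two walls in }J)\le c|J|^2\zeta^2. \tag{2.2}$$

**Proof:** By (1.3), after the first layer $\nu$ is constant on the unions of the pairs acted on, and zero elsewhere. Averaging over a later gate on the edge $e$ leaves $S_\tau$ unchanged if $e$ is not a wall of $\tau$. Otherwise it replaces $S_\tau$ by $\frac\rho2(S_{\tau\cup\{e,e+1\}}+S_{\tau\setminus\{e,e+1\}})$. This gives (2.1).

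Suppose that no gate is deleted. In each later layer, every wall steps left or right with weight $\rho/2$. Two walls disappear when they meet, and a wall disappears when it leaves the open chain. So $\nu(\tau)$ is proportional to the total weight of the histories that end at the walls of $\tau$.

Erase from such a history the trajectories of the surviving walls. What remains is a history that ends with no wall. The trajectories ending at a given edge have total weight at most $\zeta$. Hence $\nu(\tau)\le\zeta^k\nu(\emptyset)$ if $\tau$ has $k$ walls, and $\nu(\emptyset)\le1$ by taking the trace in (2.1). The sets with $k$ prescribed walls thus have total weight at most $2(1+\zeta)^n\zeta^k$, which gives (2.2).

If gates are deleted, apply this bound at time $t-R$. The remaining gates do not increase the weight descending from any set, create no wall, and move each wall by at most $R$. ∎

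For a deterministic Hermitian operator $O$ on $Y$, (2.1) gives
$$\mathbb E\big(q^{|Y|}\langle O\rangle\big)^2=\sum_\tau\nu(\tau)\,q^{-|\tau\setminus Y|}\,\|O_\tau\|^2. \tag{2.3}$$
Let $\omega_0,\omega$ be density matrices on disjoint sets $Y_0,Y$. Applying (2.3) to $\omega_0\otimes(\omega-q^{-|Y|}I)$, we get
$$\mathbb E\big(q^{|Y_0|+|Y|}\langle\omega_0\otimes\omega\rangle-q^{|Y_0|}\langle\omega_0\rangle\big)^2\le\sum_{\tau\cap Y\ne\emptyset}\nu(\tau)\,q^{-|\tau\setminus(Y_0\cup Y)|}\,\|\omega_\tau\|^2. \tag{2.4}$$
By conditioning, the bounds of this section also apply to operators and vectors that are independent of $\psi$.

### 2.2 Discarding measured sites

Let $\sigma$ be a density matrix on $[1,L]$, where $L\ge0$. Let $\varphi$ be obtained from $q^{L/2}\sigma^{1/2}\psi$ by measuring a set $Y_0\subset(L,n]$ along $\chi^0$. Let $\varphi'$ be obtained from $\varphi$ by measuring a further set $Y\subset(L,n]$ along $\chi$. Take a set $A$ of unmeasured sites that either contains $[1,L]$ or is disjoint from it. Then (2.1) gives $\mathbb E\pi_A(\varphi')=\sum_\tau\mu_A(\tau)$, where
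$$\mu_A(\tau):=\nu(\tau)\,\|\sigma_{\tau\Delta A}\|^2\,\|\chi^0_\tau\|^2\,\|\chi_\tau\|^2\;q^{-|(\tau\Delta A)\setminus([1,L]\cup Y_0\cup Y)|}. \tag{2.5}$$
The three norms are at most one, and $\mu_{A^c}(\tau^c)=\mu_A(\tau)$.

**Lemma 2.2.** *Let $H\subset(L,n]$ be a set of unmeasured sites. If $H\subset A$, then*
$$\mathbb E\big\|\varphi'_A-q^{-|H|}\varphi_{A\setminus H}\otimes I_H\big\|^2\le\mu_A(\tau\text{ meets }Y\cup H). \tag{2.6}$$
*If $H\cap A=\emptyset$, then*
$$\mathbb E\Big(\sqrt{\pi_A(\varphi')}-\sqrt{q^{-|H|}\pi_{A\cup Y\cup H}(\varphi)}\Big)^2\le\mu_A(\tau\not\supset Y\cup H). \tag{2.7}$$

**Proof:** Expand the square in (2.6) and insert (2.1). For each $\tau$, the sites outside $Y\cup H$ contribute the same nonnegative factor to all three terms. The sites in $Y\cup H$ contribute $\|\chi_\tau\|^2q^{-|H\setminus\tau|}$ to the first square. They contribute $q^{-|H|-|\tau\cap(Y\cup H)|}$ both to the second square and to the inner product. The term indexed by $\tau$ is therefore at most $\mu_A(\tau)$, and it vanishes if $\tau$ misses $Y\cup H$. For (2.7), apply (2.6) to the complement of $A$ and use the triangle inequality. ∎

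## 3 Purities

In this section the chain is open and no gate is deleted. Let $u_i$ be independent uniform unit vectors of $\mathbb C^q$, independent of the circuit. Write $\psi^Y$ for $\psi$ measured on $Y$ along $\otimes_{i\in Y}u_i$, and set
$$\pi_e:=\pi_{[1,e]}(\psi),\qquad \Xi(a,b):=\pi_{[1,a]}(\psi^{(a,b]}).$$

### 3.1 Contraction estimates

**Lemma 3.1.** *There exists $\gamma=\gamma(q)>0$ with the following property. For $t\le e\le n-t$, the mean $\mathbb E\pi_e$ equals $\rho^t$ if $e\equiv t\pmod2$ and $\rho^{t-1}$ otherwise, and*
$$\mathbb E\pi_e^2\le(\rho e^{-3\gamma})^{t-1}.$$

**Proof:** Let $O$ be a traceless Hermitian operator on two sites with $\|O\|=1$, and let $U$ be a Haar gate. Write $UOU^*=O_1+O_\perp$, where $O_1=o\otimes I$ is the orthogonal projection on the operators of the first site. Put $\beta:=\|O_1\|^2$. Then $\mathbb E\beta=(q^2-1)/(q^4-1)=1/(q^2+1)$.

For the Hilbert–Schmidt metric on the unitary group,
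$$|\nabla\beta|^2=4\|[O_1,O_\perp]\|^2\le8\beta(1-\beta)/q,$$
because the squared diameter of the spectrum of $o$ is at most $2\|o\|^2=2\beta/q$. On functions on $U(d)$ that are invariant under phases, the Laplacian has spectral gap $2d$, the Casimir eigenvalue of the adjoint representation. With $d=q^2$, the Poincaré inequality gives $\operatorname{Var}\beta\le4q^{-3}\,\mathbb E[\beta(1-\beta)]$, that is,
$$\operatorname{Var}\beta\le\frac4{q^3+4}\cdot\frac{q^2}{(q^2+1)^2}. \tag{3.1}$$

Now apply $U$ on the edge $e$ to a fixed pure state whose purities across the edges $e\pm1$ are $\pi_\pm$. Expand the reduced state on $[1,e+1]$ in an orthonormal Hermitian basis of the operators on $[1,e-1]$. The new purity across $e$ is then
$$\pi'=\frac{\pi_-}q+\frac{q^2\pi_+-\pi_-}q\,\bar\beta,$$
where $\bar\beta$ is a convex combination of variables of the type $\beta$, and $q^2\pi_+\ge\pi_-$. With $\bar\pi:=(\pi_-+\pi_+)/2$, we get $\mathbb E\pi'=\rho\bar\pi$.

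The same formula holds with left and right exchanged. So we may assume $\pi_+\le\pi_-$, and then $q^2\pi_+-\pi_-\le(q^2-1)\bar\pi$. By (3.1),
$$\mathbb E\pi'^2\le\theta\bar\pi^2,\qquad\theta:=\rho^2+\frac{4(q^2-1)^2}{(q^3+4)(q^2+1)^2}.$$
The inequality $\theta<\rho$ is equivalent to $2(q+1)^2<q(q^3+4)$, which holds for all $q\ge2$. Define $\gamma$ by $\theta=\rho e^{-3\gamma}$, and iterate both relations down to time zero, where all purities equal one. ∎

### 3.2 Mean purity across a measured interval

Fix $N$. For the rest of this section, $t<a<b<n-t$ and $b-a\le t^N$. By (2.5), $\mathbb E\Xi(a,b)$ is the total mass of
$$\mu(\tau):=\nu(\tau)\,q^{-|[1,a]\setminus\tau|-|\tau\cap(b,n]|}.$$
Call $\tau$ *regular* if it has exactly one wall in $[a-t,b+t]$, this wall $e(\tau)$ lies in $[a,b]$, and $\tau$ is on its left.

**Lemma 3.2.** *We have $\mu(\tau\text{ not regular})\le c\zeta$ and $\mathbb E\Xi(a,b)=(b-a)\kappa_t+O(\zeta)$.*

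**Proof:** A set that is not regular is of one of three kinds.

* It has two walls in $[a-t,b+t]$. By (2.2), these sets have mass at most $c(b-a+t)^2\zeta^2$.
* It misses $(a-t,a]$ or contains $(b,b+t]$. These sets have mass at most $cq^{-t}$.
* It lies to the left of its only wall in $[a-t,b+t]$, and this wall is at distance $d\ge1$ from $[a,b]$. These sets have mass at most $c\zeta\sum_dq^{-d}$.

This proves the first claim. Next, (2.5) gives
$$\sum_{e=a}^b\mathbb E\pi_e=\sum_\tau\mu(\tau)s(\tau),\qquad s(\tau):=\sum_{e=a}^bq^{-|(\tau\Delta[1,e])\cap(a,b]|}.$$
We have $s\le b-a+1$ always, and $s\le2$ for sets of the third kind. So the sets that are not regular contribute $O(\zeta)$. For regular sets,
$$s(\tau)=\tfrac{q+1}{q-1}+O\big(q^{a-e(\tau)}+q^{e(\tau)-b}\big).$$
By (2.2), the right side of the identity is $\frac{q+1}{q-1}\mathbb E\Xi(a,b)+O(\zeta)$. By Lemma 3.1, its left side is $(b-a)\zeta(1+\rho)/2+O(\zeta)$. Finally, $\frac{q-1}{q+1}\,\zeta\,\frac{1+\rho}2=\kappa_t$. ∎

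### 3.3 Uniform integrability

**Proposition 3.3.** *Uniformly in $a$ and $b$,*
$$\mathbb E\big[\Xi(a,b)\,1\{\Xi(a,b)>e^{-\gamma t}\}\big]=o\big((b-a)\zeta\big).$$

**Proof:** For a random variable $F\ge0$, set
$$\mathsf N_p(F):=\sup\{\mathbb E[F\Theta]:\ 0\le\Theta\le1,\ \mathbb E\Theta\le p\}.$$
This functional is monotone and subadditive, and is bounded by both $\mathbb EF$ and $\sqrt p\,\|F\|_2$. The map $F\mapsto\mathsf N_p(F^2)^{1/2}$ satisfies the triangle inequality. Moreover, if $\bar F=\mathbb E[F\mid\mathcal G]$ and $F\le K\bar F$, then
$$\mathsf N_p(F)\le\mathsf N_{Kp}(\bar F). \tag{3.2}$$
To see this, replace $\Theta$ by $\mathbb E[F\Theta\mid\mathcal G]/\bar F$.

We argue by bisection. Let $\ell:=\lceil t^{1/3}\rceil$ and $p_k:=q^{-3\ell k}\zeta e^{2\gamma t}$. Let $r_k^2$ be the supremum of $\mathsf N_{p_k}(\Xi(a,b))/((b-a)\zeta)$ over the intervals of length at most $2^k\ell^2$.

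Measuring one site outside $A$ multiplies $\varphi_A$ by at most $q$, in the operator order. Hence $\Xi(a,b)\le q^{2(b-a)}\pi_a$, and Lemma 3.1 gives $r_0^2\le c\,q^{2\ell^2}e^{-\gamma t/2}\to0$.

Now let $b-a>\ell^2$, and let $J=(h,h+\ell]$ be centered in $(a,b]$. Put $\varphi':=\psi^{(a,b]\setminus J}$ and $\alpha:=(q/(q+1))^\ell$. By (1.3), the average of $\Xi(a,b)$ over the $u_i$ with $i\in J$ is
$$\bar\Xi=\sum_{A\subset J}\alpha\,\pi_{[1,a]\cup A}(\varphi').$$
We also have $\Xi(a,b)\le q^{2\ell}\pi_{[1,a]}(\varphi')\le q^{3\ell}\bar\Xi$. Define
$$\Xi_A:=\begin{cases}q^{-|A|}\,\Xi(a,h)&\text{if }|A|\le\ell/2,\\ q^{-|J\setminus A|}\,\Xi(h+\ell,b)&\text{otherwise.}\end{cases}$$

In the first case apply (2.6), with $L=0$, $Y=(h+\ell,b]$ and $H=A$. In the second apply (2.7), with $Y=(a,h]$ and $H=J\setminus A$. This gives
$$\sum_A\alpha\,\mathbb E\Big(\sqrt{\pi_{[1,a]\cup A}(\varphi')}-\sqrt{\Xi_A}\Big)^2\le\sum_\tau\mu(\tau)\,{\sum_A}'\alpha\,q^{-|(\tau\cap J)\Delta A|}. \tag{3.3}$$
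The primed sum runs over the $A$ with $|A|\le\ell/2$ if $\tau$ meets $(h,b]$, and over the $A$ with $|A|>\ell/2$ if $\tau\not\supset(a,h+\ell]$.

The primed sum is always at most one. If $\tau$ is regular and $e(\tau)\notin(h,h+\ell)$, every $A$ in it differs from $\tau\cap J$ in at least $\ell/2$ sites. The sum is then at most $(2\sqrt q/(q+1))^\ell$, which is smaller than any power of $1/t$. By Lemma 3.2 and (2.2), the right side of (3.3) is at most $c\ell\zeta$.

Since $\sum_A\alpha\,\Xi_A\le\Xi(a,h)+\Xi(h+\ell,b)$, we obtain
$$\sqrt{\bar\Xi}\le\sqrt{\Xi(a,h)+\Xi(h+\ell,b)}+F,\qquad\|F\|_2^2\le c\ell\zeta.$$
Together with (3.2), this yields $r_{k+1}\le\max(r_0,r_k)+c\ell^{-1/2}$.

Some $k=O(\log t)$ covers all lengths up to $t^N$. For this $k$ we have $r_k\to0$ and $p_k\ge\zeta e^{3\gamma t/2}$. By Markov's inequality and Lemma 3.2, the event $\{\Xi(a,b)>e^{-\gamma t}\}$ has probability at most $ct^N\zeta e^{\gamma t}\le p_k$. The proposition follows. ∎

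## 4 Fluctuation analysis

### 4.1 The martingale and its increments

Set $L:=2t$. Applying a final independent Haar unitary $T_i$ to each site $i>L$ does not change the law of the state. We keep the name $\psi$ for the state before these rotations. Given $z$, put $u_i:=T_i^*|z_i\rangle$ for $i>L$, and $u_i:=|z_i\rangle$ for $i\le L$. With $\Pi_Y:=\otimes_{i\in Y}|u_i\rangle\langle u_i|$, we then have $w(z)=q^n\langle\Pi_{[1,n]}\rangle$.

The chain is open in Sections 4.1–4.3. Let $\sigma$ be a density matrix on $[1,L]$, and let $j\ge L$. Let $\varphi^j$ be obtained from $q^{L/2}\sigma^{1/2}\psi$ by measuring $(L,j]$ along the $u_i$. Set
$$Z_j(\sigma):=\|\varphi^j\|^2=q^j\langle\sigma\otimes\Pi_{(L,j]}\rangle,\qquad P_j(\sigma):=\pi_{[1,L]}(\varphi^j).$$
By Section 2, $\mathbb EZ_j^2\le c$ and $\mathbb EP_j\le c$.

Let $\mathcal F_j$ be generated by the gates in the past light cone of $[1,j]$ and by the $T_i$ with $i\le j$. Then $P_j$ is adapted, and $Z_j$ is a martingale because $\mathbb E[q|u_i\rangle\langle u_i|]=I$.

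Primes will refer to a second string $z'$ and a second matrix $\sigma'$. We say that $z$ and $z'$ are *separated* on an interval if it contains at least $t$ gates of the last layer on which the two strings differ.

**Proposition 4.1.** *There is an integer $M_0\ge t^2$, bounded by a power of $t$, with the following property. Let $M:=tM_0$ and $f:=Z_{j+M}(\sigma)-Z_j(\sigma)$. For fixed $\varepsilon,K>0$, uniformly in $\sigma$, $z$ and $L\le j\le n-2M$,*
$$\mathbb E\big|\mathbb E[f^2\mid\mathcal F_j]-M\kappa_tP_j\big|=o(M\zeta), \tag{4.1}$$
$$\mathbb E\big[f^2\,1\{|f|>\varepsilon,\ P_j\le K\}\big]=o(M\zeta). \tag{4.2}$$
*If $z$ and $z'$ are separated on $(j,j+M_0]$, then also, uniformly,*
$$\mathbb E\big|\mathbb E[ff'\mid\mathcal F_j]\big|=o(M\zeta). \tag{4.3}$$

The difficulty is (4.2). Hypercontractivity in the $u_i$ would lose a constant factor per site, which is too much. We therefore look for rare places where the top of the circuit imitates a uniform measurement in a large dimension $Q$. The loss is again a constant per place, but only $O(t/\log Q)$ places are needed.

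### 4.2 Proof of Proposition 4.1

**Choice of the parameters.** Fix $r$ so large that $Q:=q^r\ge16$ and $81^{4/r}\le e^{\gamma/2}$. Set $m:=\lceil4t/r\rceil$.

A *unit* is an interval of $R$ sites, and its *core* consists of its $r$ central sites. Consider the gates whose future light cone lies inside the unit. They belong to the last $R$ layers, and form a unitary $V$ that can be applied after all other gates. Deleting them and measuring the unit along $\chi:=V^*(\otimes u_i)$ does not change the outcome probability.

Every unitary on $r$ qudits is a product of a bounded number of nearest neighbor gates [4]. So we can fix $R=R(q,r)$ such that every vector
$$\chi^\circ=y\otimes|0\cdots0\rangle,\qquad y\text{ a unit vector on the core},$$
is a possible value of $\chi$. The vector $\chi$ is a Lipschitz function of boundedly many Haar variables. Hence, for some integer $N_0$ and all $y$,
$$\mathbb P\big(\|\chi-\chi^\circ\|\le t^{-2}\big)\ge p:=t^{-N_0}.$$

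Draw $y$ uniformly, then draw $\chi$ from its law conditioned on $\|\chi-\chi^\circ\|\le t^{-2}$. The resulting law is at most $1/p$ times the law of $\chi$. On an enlarged probability space we can therefore *mark* the unit with probability $p$, in such a way that a marked unit has its vector $\chi$ generated by this procedure.

Set $M_0:=Rt^{N_0+2}$, $a:=j+M_0$, $b:=j+M$ and $\Xi:=\Xi(a,b)$. Tile $(j,a]$ by units and mark them independently. With probability tending to one there are at least $m$ marked units. On this event $\Omega$, we *select* the first $m$ of them.

Let $\tilde\psi$ be the state with the gates of all these units deleted, and let $\tilde\nu$ be its weights. It is independent of the marks and of all measuring vectors. We apply Section 2 to $\tilde\psi$, conditionally on the marks.

**Two preliminary facts.** Put $\lambda(\tau):=\tilde\nu(\tau)q^{-|\tau\cap(b,n]|}$. Then
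$$\lambda(\tau\text{ meets }(j,b])\le cM\zeta,\qquad\lambda\big(\tau\text{ meets }(j,b],\ \tau\not\supset(j,a]\big)\le cM_0\zeta. \tag{4.4}$$
Indeed, the sets containing $(b,b+t]$ have mass at most $cq^{-t}$. Any other set in the first event has a wall in $[j,b+t]$. Any other set in the second event has a wall in $[j,a]$, or two walls in $[a,b+t]$. Both bounds now follow from (2.2). By (2.4), they imply $\mathbb E[f^2\mid\text{marks}]\le cM\zeta$.

Next, let $\varphi$ be obtained from $\varphi^j$ by measuring $(a,b]$. Then
$$\pi_{(j,a]}(\varphi)=P_j\,\Xi,\qquad\text{and }\Xi\text{ is independent of }\mathcal F_j. \tag{4.5}$$
To see this, take an edge $e$ in the middle of $(j,a]$. The gates on $e$ and those in their future form a unitary acting inside $(j,a]$, and no such unitary affects the three purities. The other gates produce a product of independent states on $[1,e]$ and $(e,n]$, for which (4.5) is immediate. For the same reason, the three purities are the same for $\psi$ and $\tilde\psi$.

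**Replacement by ideal measurements.** On $\Omega$, let $f^\circ$ be obtained from $f$ by replacing $\chi$ by $\chi^\circ$ in each selected unit. Off $\Omega$, set $f^\circ:=0$.

Make the replacements one at a time. Each step inserts on one unit a traceless operator of trace norm at most $2t^{-2}$. By (2.3) and (4.4), the step has $L^2$ norm at most $ct^{-2}\sqrt{M\zeta}$. Since $m=O(t)$ and $\mathbb P(\Omega)\to1$,
$$\|f-f^\circ\|_2^2=o(M\zeta). \tag{4.6}$$

Let $\mathcal G\supset\mathcal F_j$ be generated by the gates of $\tilde\psi$, the marks, and the measuring vectors outside the selected units. Given $\mathcal G$, the variable $f^\circ$ is a Hermitian form in each of $m$ independent uniform vectors $y\in\mathbb C^Q$.

A Hermitian form in a standard Gaussian vector has $L^4$ norm at most three times its $L^2$ norm [11, Theorem 5.10]. The same holds on the sphere, because the norm and the direction of a Gaussian vector are independent. Minkowski's inequality extends the bound to several vectors. With $W:=\mathbb E[(f^\circ)^2\mid\mathcal G]$, we obtain
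$$\mathbb E[(f^\circ)^4\mid\mathcal G]\le81^mW^2\le c\,e^{\gamma t/2}W^2. \tag{4.7}$$

**The conditional variance.** We work on $\Omega$, given the marks. Let $C$ be the union of the selected cores. Let $\varphi'$ be obtained from $q^{L/2}\sigma^{1/2}\tilde\psi$ by measuring $(L,b]\setminus C$, as in the definition of $f^\circ$. With $\alpha:=(Q/(Q+1))^m$, (1.3) gives
$$W=\sum_A\alpha\,D_A^2,\qquad D_A:=\big\|\varphi'_A-Z_j\,q^{-|A|}I_A\big\|,$$
where $A$ runs over the unions of selected cores.

Call $A$ *large* if $|A|>|C|/2$, and *small* otherwise. For every $\tau$,
$$\sum_A\alpha\,q^{-|(\tau\cap C)\Delta A|}\le1.$$
If $\tau$ contains $C$, the small sets contribute at most $2^mQ^{-m/2}\le q^{-t}\le\zeta$ to this sum. If $\tau$ misses $C$, the same is true of the large sets.

For small $A$, apply (2.6) with $Y=(j,b]\setminus C$ and $H=A$. Distinguishing whether or not $\tau\supset(j,a]$, and using (4.4), we get
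$$\sum_{A\text{ small}}\alpha\,\mathbb ED_A^2\le cM_0\zeta.$$

For large $A$, note that $|D_A-\pi_A(\varphi')^{1/2}|\le Z_jq^{-|A|/2}$, and that $\sum_{A\text{ large}}\alpha\,q^{-|A|}\,\mathbb EZ_j^2\le c\zeta$. Apply (2.7) with $Y=(j,a]\setminus C$ and $H=C\setminus A$. A set $\tau\not\supset(j,a]$ either misses $(j,a]$ or has a wall inside it. By (2.2) and (4.5),
$$\sum_{A\text{ large}}\alpha\,\mathbb E\Big(D_A-\sqrt{q^{-|C\setminus A|}P_j\Xi}\Big)^2\le cM_0\zeta.$$

Since $\sum_{A\text{ large}}\alpha\,q^{-|C\setminus A|}=1-O(\zeta)$, the last two displays give $\mathbb E(\sqrt W-\sqrt{P_j\Xi})^2\le cM_0\zeta$, given the marks. The variable $P_j\Xi$ is independent of the marks and has mean at most $cM\zeta$. By the Cauchy–Schwarz inequality, and because $\mathbb P(\Omega)\to1$,
$$\mathbb E|W-P_j\Xi|=o(M\zeta). \tag{4.8}$$
Now (4.1) follows from (4.5), (4.6), (4.8) and Lemma 3.2.

**The Lindeberg condition.** Let $\Phi(v):=\min(v,e^{\gamma t/2}v^2)$, which is 2-Lipschitz on $[0,\infty)$. By (4.7),
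$$\mathbb E\big[(f^\circ)^21\{|f^\circ|>\varepsilon/2\}\mid\mathcal G\big]\le c(1+\varepsilon^{-2})\,\Phi(W).$$
On the event $\{P_j\le K\}$,
$$\Phi(W)\le2|W-P_j\Xi|+(K+K^2)\big(\Xi\,1\{\Xi>e^{-\gamma t}\}+e^{-\gamma t/2}\Xi\big).$$
The right side has mean $o(M\zeta)$, by (4.8), Proposition 3.3 and Lemma 3.2. Finally,
$$f^21\{|f|>\varepsilon\}\le4(f^\circ)^21\{|f^\circ|>\varepsilon/2\}+4(f-f^\circ)^2,$$
so (4.6) gives (4.2).

**Two strings.** This time delete only $t$ last-layer gates inside $(j,a]$ on which $z$ and $z'$ differ. The bounds (4.4) remain valid. For each deleted gate $V$, the two measuring vectors
$$\xi:=V^*(u_e\otimes u_{e+1}),\qquad\xi':=V^*(u'_e\otimes u'_{e+1}) \tag{4.9}$$
form a uniform orthonormal pair in $\mathbb C^{q^2}$.

Let $\mathcal K\supset\mathcal F_j$ be generated by the other gates, the $T_i$ and the vectors $\xi$. Then $f$ is $\mathcal K$-measurable. Conditioning $f'$ on $\mathcal K$ replaces each $|\xi'\rangle\langle\xi'|$ by $(I-|\xi\rangle\langle\xi|)/(q^2-1)$, whose squared norm is at most $1/3$. By (2.4) and (4.4),
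$$\|\mathbb E[f'\mid\mathcal K]\|_2^2\le c\,3^{-t}M\zeta+cM_0\zeta.$$
The Cauchy–Schwarz inequality gives (4.3). ∎

### 4.3 Second order expansion and central limit theorem

Let $j_i:=L+iM$, and let $j_*=j_{i_*}$ be the last of these points that is at most $n-M$. Then $i_*M\kappa_t\to x$. Call the pair $(z,z')$ *good* if the strings are separated on $(j_i,j_i+M_0]$ for every $i\le i_*$. Every $z$ belongs to a good pair. Since $M_0\ge t^2$ and $n\le e^{ct}$, the proportion of good pairs tends to one.

Fix $k$, and choose a $k$-dimensional subspace of the space of the first $L$ sites. There is a $k\times k$ matrix $\Gamma_j\ge0$ such that, for all $\sigma$ supported by this subspace,
$$Z_j(\sigma)=\operatorname{Tr}(\sigma\Gamma_j),\qquad P_j(\sigma)=\operatorname{Tr}(\sigma\Gamma_j\sigma\Gamma_j).$$
Define $\Gamma_j'$ in the same way from $z'$ and a possibly different subspace.

**Proposition 4.2.** *Along any sequence of good pairs, $(\Gamma_{j_*},\Gamma'_{j_*})$ converges in law to two independent copies of $\Gamma_x^{(k)}$.*

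**Proof:** By (2.4) and (2.2), $\mathbb E(Z_L(\sigma)-1)^2\le ct\zeta$. So $\Gamma_L$ and $\Gamma'_L$ tend to $I$ in probability.

Fix $K>1$. Let $i_K$ be the first $i$ such that $\Gamma_{j_i}$ or $\Gamma'_{j_i}$ has an eigenvalue outside $[1/K,K]$. Put $X_0:=\Gamma_L^{1/2}$ and, for $i<i_K$,
$$\delta_i:=X_i^{-1}(\Gamma_{j_{i+1}}-\Gamma_{j_i})(X_i^*)^{-1},\qquad X_{i+1}:=X_i(I+\delta_i)^{1/2}.$$
Then $X_iX_i^*=\Gamma_{j_i}$ for $i\le i_K$. For $i\ge i_K$, continue the recursion with fresh independent centered Hermitian matrices $\delta_i$, of norm $O(\sqrt{M\kappa_t})$ and with the covariance of $B_{M\kappa_t}$. Define $\delta_i'$ and $X_i'$ likewise.

A quadratic form on Hermitian matrices is determined by its values at finitely many density matrices. So (4.1) and (4.3) show that the conditional covariance of $(\delta_i,\delta_i')$ is that of two independent copies of $B_{M\kappa_t}$, up to an error $o(M\zeta)$ in $L^1$. These errors add up to $o(1)$, because $i_*M\zeta$ is bounded. Likewise, (4.2) gives the Lindeberg condition.

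We can thus apply the functional central limit theorem for martingale arrays [9], with step $i$ placed at time $iM\kappa_t$. The partial sums of $(\delta_i,\delta'_i)$ converge to two independent copies of $B$. Moreover, $\max_i\|\delta_i\|\to0$, and the sum of the $\delta_i^2$ up to time $s$ converges to $ksI$, both in probability. The expansion
$$(I+\delta_i)^{1/2}-I=\tfrac12\delta_i-\tfrac18\delta_i^2+O(\|\delta_i\|^3)$$
shows that the partial sums of its left side converge to $\frac12B_s-\frac k8sI$. When $k=1$, this is the mechanism that produces the bias in [2].

These partial sums are an $L^2$-bounded martingale plus a process of bounded expected variation. Under this condition, solutions of linear equations converge together with their driving processes [13, Theorem 5.4]. Hence $(X_i,X_i')$ converges, as a process, to two independent solutions of (1.1). The limits are continuous and invertible, so $\limsup_n\mathbb P(i_K\le i_*)\to0$ as $K\to\infty$. This completes the proof. ∎

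### 4.4 The exponential factor

The last ingredient is Stein's equation for the exponential law, for which see [5, 18].

**Lemma 4.3.** *Let $\xi_1,\dots,\xi_l$ be independent uniform unit vectors of $\mathbb C^d$, with $d\ge2$, and let $w=|\langle\otimes_i\xi_i|\varphi\rangle|^2$ for a fixed vector $\varphi$. Let $w_i$ be obtained from $w$ by replacing $|\xi_i\rangle\langle\xi_i|$ with $(I-|\xi_i\rangle\langle\xi_i|)/(d-1)$, and let $\bar w$ be the average of the $w_i$. For every constant $Z>0$, the total variation distance between the laws of $w$ and $Z\mathcal E$ is at most $\mathbb E|\bar w-Z|/Z$.*

**Proof:** Given the vectors other than $\xi_i$, we have $w=v\beta$ and $w_i=v(1-\beta)/(d-1)$. Here $v\ge0$ is fixed, and $\beta$ has density $(d-1)(1-\beta)^{d-2}$ on $[0,1]$. Integration by parts gives $\mathbb E[w_ih'(w)]=\mathbb Eh(w)$ for every Lipschitz function $h$ with $h(0)=0$.

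Given a Borel function $g$ with values in $[0,1]$, take $h(y):=\mathbb Eg(Z\mathcal E)-\mathbb Eg(y+Z\mathcal E)$. Then $Zh'-h=g-\mathbb Eg(Z\mathcal E)$ and $|Zh'|\le1$. Averaging over $i$, we obtain
$$\mathbb Eg(w)-\mathbb Eg(Z\mathcal E)=\mathbb E[(Z-\bar w)h'(w)].\qquad∎$$

**Proof of Theorem 1.1:** Take a sequence of good pairs. Let $J:=(j_*,n]$ for the open chain and $J:=(j_*,n]\cup[1,L]$ for the ring. In both cases $J$ is connected and $|J|\le3M$. Set
$$Z:=q^{n-|J|}\langle\Pi_{J^c}\rangle,$$
and define $Z'$ in the same way from $z'$. We claim that $(Z,Z')$ converges in law to two independent copies of $\Lambda_x$.

For the open chain, $Z=Z_{j_*}(\Pi_{[1,L]})$, and the claim is Proposition 4.2 with $k=1$.

For the ring, the past light cone of $J^c$ avoids the edge $n$. So $(Z,Z')$ has the same law as the pair $(Z_{j_*}(q^{-L}I),Z'_{j_*}(q^{-L}I))$ of the open chain. Let $\omega$ be the normalized projection on a $k$-dimensional subspace, so that $\|\omega\|^2=1/k$. By (2.4) with $Y=[1,L]$, and by (2.2),
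$$\mathbb E\big(k^{-1}\operatorname{Tr}\Gamma_{j_*}-Z_{j_*}(q^{-L}I)\big)^2\le c/k+ct\zeta.$$
Together with Proposition 4.2, this shows that the laws of $k^{-1}\operatorname{Tr}\Gamma_x^{(k)}$ form a Cauchy sequence for weak convergence, and it proves the claim. The limit is almost surely positive. Indeed, $k^{-1}\operatorname{Tr}\Gamma_x^{(k)}$ is an average of lognormal variables, so its inverse has mean at most $e^x$.

Now take $l=t$ last-layer gates inside $(j_*,n]$ on which $z$ and $z'$ differ, with measuring vectors as in (4.9). Let $\mathcal H$ be generated by the other gates, the $T_i$ and the vectors $\xi'$. The variables $Z$, $Z'$ and $w(z')$ are $\mathcal H$-measurable. Given $\mathcal H$, the vectors $\xi$ are independent and uniform in spaces of dimension $q^2-1$, so Lemma 4.3 applies to $w(z)$.

In the state with these gates deleted, $\bar w=q^n\langle\Pi_{J^c}\otimes\omega\rangle$. Here $\omega$ is an average of $l$ density matrices on $J$ with orthogonal supports, so $\|\omega\|^2\le1/l$. By (2.4) and (2.2),
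$$\mathbb E(\bar w-Z)^2\le c/l+c|J|\zeta\longrightarrow0. \tag{4.10}$$
Thus the total variation distance between the conditional law of $w(z)$ given $\mathcal H$ and that of $Z\mathcal E$ tends to zero in probability.

The density $y\mapsto\mathbb E[Z^{-1}e^{-y/Z}]$ of $Z\mathcal E$ converges pointwise on $(0,\infty)$ to that of $\Lambda_x\mathcal E$. Scheffé's lemma gives part 1.

For part 2, let $g$ be bounded and continuous, and put $\hat g(v):=\mathbb Eg(v\mathcal E)$. Use the preceding approximation for $z$, and then for $z'$:
$$\mathbb E[g(w(z))g(w(z'))]=\mathbb E[\hat g(Z)\hat g(Z')]+o(1)\longrightarrow\big(\mathbb E\hat g(\Lambda_x)\big)^2.$$
Since the proportion of good pairs tends to one, the variance of $\int g\,d\eta_\psi$ tends to zero. Its mean converges by part 1. ∎

**Proof of Corollary 1.5:** Suppose that $n\rho^t\to0$. Repeat the argument leading to (4.10) with $J=[1,n]$ and $Z=1$, using all the gates of the last layer and a string $z'$ that differs from $z$ at every site. Only Lemmas 2.1 and 4.3 are needed, and the bound is $c/n+cn\zeta\to0$.

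Suppose that $n\rho^t\to\infty$. Fix $x$, and choose even integers $n'\le n$ with $n'\kappa_t\to x$. The variable $Z_{j_*}(\Pi_{[1,L]})$ built for a chain of length $n'$ has the same law in the chain of length $n$. By the martingale property and Jensen's inequality,
$$\limsup\mathbb E\sqrt{w(z)}\le\mathbb E\sqrt{\Lambda_x}=e^{-x/8}.$$
Letting $x\to\infty$ shows that $w(z)\to0$ in probability.

The converse implications follow by passing to subsequences and applying Theorem 1.1. ∎
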